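# Multiplicative differential cohomology without rational evenness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upmeier proved that every rationally even multiplicative cohomology theory has a multiplicative differential extension. We replace rational evenness by the vanishing of one obstruction class. For theories with countable coefficients this condition is also necessary, and we classify the extensions. The obstruction can be nonzero even for an $\mathbb E_\infty$-ring. When the forms may take values in a commutative differential graded algebra, existence was known for $\mathbb E_\infty$-rings. We prove it for all $\mathbb E_3$-rings and for all $\mathbb E_2$-rings in which $2$ is invertible, and we give an $\mathbb E_2$-ring for which it fails.

## 1. Introduction

### 1.1 Setting

Let $E$ be a homotopy associative, homotopy commutative, unital ring spectrum. Put $E^*=\pi_{-*}E$ and $V=E^*\otimes\mathbb R$, and let $\mathrm{ch}\colon E^*(M)\to H^*(M;V)$ be the Chern–Dold character.

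A *coefficient algebra* is a unital commutative differential graded $\mathbb R$-algebra (CDGA) $A$ with an algebra isomorphism $H^*(A)\cong V$. The complex $\Omega^*(M;A)$ of $A$-valued forms is graded by total degree and has cohomology $H^*(M;V)$. The setting of [BS] and [Up] is $A=V$. General $A$ is allowed in [Bu].

A *differential extension with coefficients in $A$* is a contravariant functor $\hat E^*$ from all smooth, second countable manifolds to graded abelian groups, with natural homomorphisms
$$R\colon\hat E^*\to\Omega^*_{cl}(-;A),\qquad I\colon\hat E^*\to E^*,\qquad a\colon\Omega^{*-1}(-;A)/\operatorname{im}d\to\hat E^*.$$
One requires that $Ra=d$, that $[Rx]=\mathrm{ch}\,Ix$, and that
$$E^{*-1}(M)\xrightarrow{\mathrm{ch}}\Omega^{*-1}(M;A)/\operatorname{im}d\xrightarrow{a}\hat E^*(M)\xrightarrow{I}E^*(M)\to0$$
be exact. The extension is *multiplicative* if $\hat E^*$ takes values in unital graded commutative rings, $R$ and $I$ are ring maps, and $a(\eta)\,y=a(\eta\wedge Ry)$.

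Let $S^1=\mathbb R/\mathbb Z$. Write $p\colon S^1\times M\to M$ for the projection, $i\colon M\to S^1\times M$ for the inclusion at $0$, and $r$ for the reflection of $S^1$. An *integration* is a natural homomorphism $\int\colon\hat E^{*+1}(S^1\times M)\to\hat E^*(M)$ that commutes with $R$ and $I$ and satisfies
$$\textstyle\int a=-a\int,\qquad\int p^*=0,\qquad\int r^*=-\int .$$
As in [Up], we integrate from the left. An integration is *compatible* with a product if $\int(z\cdot p^*y)=(\int z)\cdot y$.

### 1.2 Previous results

Hopkins and Singer [HS] constructed a differential extension of every spectrum. The best general results on products and uniqueness that I know of are the following.

* **Upmeier [Up].** If $E$ is rationally even, that is $V^{\mathrm{odd}}=0$, then there is a multiplicative extension with coefficients in $V$ and a compatible integration.
* **Bunke [Bu] and Bunke–Gepner [BG]** (see also [BN, §4]). If $E$ is an $\mathbb E_\infty$-ring and $A$ is a model of the $\mathbb E_\infty$-algebra $E\wedge H\mathbb R$, then there is a multiplicative extension with coefficients in $A$. This gives $A=V$ when $E\wedge H\mathbb R$ is formal.
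* **Bunke–Schick [BS].** If $E$ is rationally even and $E^*$ is countable, then extensions with integration are unique, and so are their products. They leave open how important rational evenness is.

### 1.3 New results

In §3 we define groups $\mathcal O^k$ of stable cohomology operations in $k$ variables, a complex
$$\mathcal O^1\xrightarrow{\ \delta\ }\mathcal O^2\xrightarrow{\ \partial\ }\mathcal O^3\oplus\mathcal O^2,$$
and a class $o(E,A)\in\operatorname{coker}\partial$. The class is given by an explicit formula in the associativity and commutativity homotopies of $E$.

**Theorem A (complete obstruction).** *Let $E$ and $A$ be as in §1.1.*

1. *If $o(E,A)=0$, then the Hopkins–Singer extension with coefficients in $A$ has a multiplicative structure and a compatible integration.*
2. *Suppose $E^*$ is countable. If there is any multiplicative extension with coefficients in $A$, then $o(E,A)=0$. In that case the isomorphism classes of multiplicative extensions with compatible integration form a torsor under $\ker\partial/\operatorname{im}\delta$.*

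The class $o(E,A)$ is represented by linear maps $V^{\otimes k}\to V$ of degree $-1$. These vanish if $E$ is rationally even, so part 1 contains Upmeier's theorem. Proposition 4.2 turns the condition into an explicit integrality test.

For an $\mathbb E_1$-ring $E$, let $\gamma(E)\in HH^{3,-1}(V,V)$ be the class of $m_3$ in the minimal $A_\infty$-model of $E\wedge H\mathbb R$. Define $\gamma(A)$ in the same way.

**Theorem B (existence).** *Let $E$ be an $\mathbb E_2$-ring. There is a coefficient algebra $A$ with $\gamma(A)=\gamma(E)$. For every such $A$, the class $o(E,A)$ is represented by $(0,\lambda/2)$, where $\lambda$ is the Browder bracket on $V$. Consequently $E$ has a multiplicative extension with coefficients in $A$, and a compatible integration, in each of the following cases:*

* *$E$ is an $\mathbb E_3$-ring, or more generally $\lambda=0$;*
* *$2$ is invertible in $\pi_0E$.*

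*One may take $A=V$ whenever $\gamma(E)=0$, for instance when $V$ is a free graded commutative algebra.*

Thus the hypothesis $\mathbb E_\infty$ in [Bu, BG] is weakened to $\mathbb E_3$, and formality is weakened to the vanishing of the first obstruction to formality.

**Theorem C (sharpness).**

1. *Let $X_N$ be the circle bundle of Euler number $N$ over the $2$-torus. The $\mathbb E_\infty$-ring representing $M\mapsto H^*(M\times X_N;\mathbb Z)$ has a multiplicative extension with coefficients in $V$ if and only if $|N|\le1$.*
2. *The $\mathbb E_2$-ring $\Sigma^\infty_+\Omega^2\Sigma^2\mathbb{CP}^2$ has no multiplicative extension, for any coefficient algebra.*

Upmeier's theorem therefore becomes false if its hypothesis is simply deleted. Existence is not even determined by the rationalization of $E$, since the rings in part 1 with $N\neq0$ are all rationally equivalent.

To rule out all extensions, and not only the Hopkins–Singer model, we need the following result.

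**Theorem D (additive uniqueness).** *If $E^*$ is countable, then any two differential extensions with integration and with coefficients in $A$ are isomorphic, by an isomorphism preserving $R$, $I$, $a$ and $\int$.*

This removes rational evenness from the theorem of [BS], except that the isomorphism is no longer claimed to be unique.

Several ideas are borrowed. Approximating classifying spaces by manifolds, and building an integration from a product, come from [BS]. That a product must satisfy coherence conditions modulo the image of $\mathrm{ch}$ is observed in [Up, §4]. The homotopy pullback construction is that of [HS, Bu, BNV]. The computation in §5 is the linear part of the theory of Drinfeld associators.

## 2. Integration and additive uniqueness

Put
$$J^n(M)=H^{n-1}(M;V)/\mathrm{ch}\,E^{n-1}(M).$$
In any extension, $a$ identifies $J^*$ with $\ker I\cap\ker R$. If a closed form $\omega$ represents $\mathrm{ch}\,x$, then the classes with $(I,R)=(x,\omega)$ form a torsor under $J^n(M)$. We make $J^*(M)$ a graded symmetric $E^*(M)$-bimodule by
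$$[w]\,x=[w\,\mathrm{ch}\,x],\qquad x\,[w]=(-1)^{|x|}[\mathrm{ch}(x)\,w].$$

Let $e\in\tilde E^1(S^1)$ be the suspension of $1$. We usually omit pullbacks along projections from the notation. A *suspension* on $\hat E$ is a natural homomorphism $\sigma\colon\hat E^*(M)\to\hat E^{*+1}(S^1\times M)$ with
$$i^*\sigma=0,\qquad I\sigma y=e\,Iy,\qquad R\sigma y=dt\wedge Ry,\qquad\sigma a(\eta)=-a(dt\wedge\eta).$$
On $J^*$ it is left multiplication by $e$.

**Lemma 2.1.** *The equation $\int\sigma=\mathrm{id}$ gives a bijection between integrations and suspensions. In a multiplicative extension, $\int$ is compatible with the product if and only if $\sigma(xy)=\sigma(x)y$, and such a suspension always exists.*

*Proof.* Suppose $\int$ is given, and let $y\in\hat E^n(M)$. Consider the classes $z$ with $i^*z=0$, $Iz=e\,Iy$ and $Rz=dt\wedge Ry$. One is obtained by taking any $z$ with the last two properties and subtracting $p^*i^*z$. They form a torsor under $\ker i^*\subset J^{n+1}(S^1\times M)$, and $\int$ maps this group isomorphically onto $J^n(M)$. Let $\sigma y$ be the unique such class with integral $y$. Uniqueness gives additivity, naturality and the formula for $\sigma a$.

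Now suppose $\sigma$ is given. Every $z$ can be written as $z=p^*i^*z+\sigma y+a(\eta)$, and we are forced to set
$$\textstyle\int z=y-a(\int\eta).\tag{2.1}$$
To see that this is well defined, let $\sigma y+a(\eta)=0$. Then $Iy=0$, so $y=a(\xi)$, and $\eta-dt\wedge\xi$ represents a class in $\operatorname{im}\mathrm{ch}$. So does its fibre integral $\int\eta-\xi$. Hence $y=a(\int\eta)$.

All axioms except the one for $r$ follow at once from (2.1). For that one it suffices to show $r^*\sigma=-\sigma$. Let $U$ be $S^1\times S^1$ minus a point lying off the two axes and off the antidiagonal. Let $m,p_1,p_2\colon U\times M\to S^1\times M$ be induced by addition and the two projections. The class
$$w=(m^*-p_1^*-p_2^*)\sigma y$$
has $Rw=0$ and vanishes on both axes. Since $U$ deformation retracts to the union of the axes, restriction to the two axes is injective on $E^*$ and on $J^*$. Hence $Iw=0$, and then $w=0$. Restricting to the antidiagonal gives $\sigma y+r^*\sigma y=0$.

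The statement on compatibility follows in one direction from the characterization of $\sigma y$, and in the other from (2.1). Finally, in a multiplicative extension choose $\hat e\in\hat E^1(S^1)$ with $I\hat e=e$, $R\hat e=dt$ and $i^*\hat e=0$. Then $\sigma y=\hat e\,y$ is a suspension with the required property. ∎

**Proof of Theorem D.** Let $\hat E$ and $\hat E'$ be extensions with suspensions. Define
$$F^n(M)=\frac{\{(x,x')\in\hat E^n(M)\times\hat E'^n(M):\ Ix=I'x',\ Rx=R'x'\}}{\{(a\eta,a'\eta)\}}.$$
There is a natural exact sequence
$$0\to J^n\to F^n\to E^n\to0,\tag{2.2}$$
whose first map is $[w]\mapsto(0,a'w)$. The two suspensions induce an operator $\sigma$ on $F^*$.

An element of $F^n(M)$ over $u\in E^n(M)$ is the same as a bijection $I^{-1}(u)\to I'^{-1}(u)$ that preserves $R$ and commutes with translation by forms. So it suffices to find a natural additive section of (2.2) that commutes with $\sigma$.

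*Step 1: properties of $F$.* By (2.2) and the five lemma, $F^n(M)\to F^n(\mathbb R\times M)$ is an isomorphism. Hence $F^*$ is homotopy invariant. Manifolds have exactly the homotopy types of finite-dimensional countable CW complexes, so we may regard $F^*$ as a functor on such complexes.

Write $\tilde F^*$ for the reduced functor on pointed complexes. The following statements hold for $E^*$ and $J^*$, and therefore for $F^*$ by the five lemma.

* $\tilde F^*(Y\vee Y')=\tilde F^*(Y)\oplus\tilde F^*(Y')$.
* $\tilde F^*(\Sigma Y)$ is the natural direct summand of $F^*(S^1\times Y)$ consisting of the classes that vanish on $S^1$ and on $Y$.
* The resulting map $\sigma\colon\tilde F^n(Y)\to\tilde F^{n+1}(\Sigma Y)$ is an isomorphism.

*Step 2: universal lifts.* For $n\ge1$, let $K_n$ be a countable CW complex representing $\tilde E^n$. Let $Z_n$ be its $2n$-skeleton and $u_n\in\tilde E^n(Z_n)$ the tautological class. Cellular approximation gives maps $\varepsilon_n\colon\Sigma Z_n\to Z_{n+1}$ with $\varepsilon_n^*u_{n+1}=\sigma u_n$.

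The lifts of $u_n$ to $\tilde F^n(Z_n)$ form a torsor under $\tilde J^n(Z_n)$. The maps $\sigma^{-1}\varepsilon_n^*$ make these torsors into a tower. The tower has nonempty limit if $\lim^1\tilde J^n(Z_n)=0$. Since $\lim^1$ is right exact, it suffices to show that $\lim^1\tilde H^{n-1}(Z_n;V)=0$.

Up to the signs of its maps, this last tower is $\operatorname{Hom}^{-1}(W_n,V)$, where $W_n$ is the graded vector space with $W_n^q=\tilde H_{n-q}(Z_n;\mathbb R)$. Applying the exact functor $\operatorname{Hom}^{-1}(-,V)$ to
$$0\to\bigoplus W_n\xrightarrow{1-\mathrm{shift}}\bigoplus W_n\to\operatorname{colim}W_n\to0$$
shows that its $\lim^1$ vanishes. We obtain lifts $\tilde u_n\in\tilde F^n(Z_n)$ with $\varepsilon_n^*\tilde u_{n+1}=\sigma\tilde u_n$.

*Step 3: the section.* Let $u\in\tilde E^k(Y)$. For large $n$ we have $\dim\Sigma^{n-k}Y<2n$. Then $\sigma^{n-k}u=g^*u_n$ for a unique pointed homotopy class $g\colon\Sigma^{n-k}Y\to Z_n$. Put
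$$s(u)=\sigma^{-(n-k)}g^*\tilde u_n .$$
By Step 2 this is independent of $n$. It is a natural section, and it commutes with $\sigma$.

For $n>k$, a sum $u+u'$ is classified by the pinch map followed by $(g,g')$. Since $\tilde F^*$ takes wedges to sums, the pinch map induces addition on $\tilde F^*$. Hence $s$ is additive. Taking $Y=M_+$ finishes the proof. ∎

## 3. The obstruction class

We use the Koszul sign rule throughout. We write $\tau$ for the symmetry of a tensor square and $d$ for the differential of a Hom complex.

### 3.1 Product data

Let $C^k$ be the space of linear maps $V^{\otimes k}\to V$ of degree $-1$. With $\mu$ the product of $V$, define $\partial\colon C^2\to C^3\oplus C^2$ by
$$\partial b=(\delta b,\ b-b\tau),\qquad\delta b=b(\mu\otimes1)+\mu(b\otimes1)-b(1\otimes\mu)-\mu(1\otimes b).\tag{3.1}$$

A *product datum* is a real cochain complex $B$ with a chain map $\mu\colon B\otimes B\to B$, an algebra isomorphism $H^*(B)\cong V$, and homotopies $\alpha,\beta$ with
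$$d\alpha=\mu(\mu\otimes1)-\mu(1\otimes\mu),\qquad d\beta=\mu-\mu\tau .$$
A coefficient algebra is a product datum with $\alpha=\beta=0$.

Let $B,B'$ be product data. Since we work over a field, there is a chain map $c\colon B\to B'$ inducing the identity of $V$, and it is unique up to homotopy. There is also a homotopy $h$ with $dh=\mu'(c\otimes c)-c\mu$. Put
$$h_L=h(\mu\otimes1)+\mu'(h\otimes c),\qquad h_R=h(1\otimes\mu)+\mu'(c\otimes h).$$
The two expressions in brackets below are cycles of degree $-1$, so they induce maps on cohomology:
$$D_\alpha=[\,c\alpha+h_L-h_R-\alpha'c^{\otimes3}\,]\in C^3,\qquad D_\beta=[\,c\beta+h-h\tau-\beta'c^{\otimes2}\,]\in C^2.\tag{3.2}$$
They are the loops, in the spaces of maps $B^{\otimes k}\to B'$, that measure the failure of $(c,h)$ to respect $\alpha$ and $\beta$.

Changing $h$ by a cycle of class $b\in C^2$ changes $(D_\alpha,D_\beta)$ by $\partial b$. Transporting $h$ along a homotopy of $c$ conjugates the loops, and so does not change them. We obtain a well-defined class
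$$\kappa(B,B')=[(D_\alpha,D_\beta)]\in(C^3\oplus C^2)/\partial C^2 .$$
For fixed $c$, every representative of this class arises from some $h$.

For the composite $(c'c,\ c'h+h'(c\otimes c))$ of two such pairs the loops add. The cross terms in $h_L$ and $h_R$ are the boundaries of $h'(h\otimes c)$ and $h'(c\otimes h)$. Hence
$$\kappa(B,B'')=\kappa(B,B')+\kappa(B',B'').\tag{3.3}$$

Let $\gamma(B)\in C^3/\delta C^2$ be the first component of $\kappa(V,B)$. If $\mu$ and $\alpha$ come from an $\mathbb E_1$-structure, then (3.2) is, up to sign, Kadeishvili's formula for $m_3$ [Ka]. This is the class $\gamma$ of the introduction.

**Lemma 3.1.** *If $A,A'$ are coefficient algebras with $\gamma(A)=\gamma(A')$, then $\kappa(A,A')=0$.*

*Proof.* Both products are strictly commutative, so we may replace $h$ by $(h+h\tau)/2$. Then $D_\beta=0$. Moreover $h_L\rho=h_R$, where $\rho$ reverses the order of three tensor factors. Hence $D_\alpha\rho=-D_\alpha$.

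By (3.3), $D_\alpha=\delta b$ for some $b\in C^2$. Commutativity of $V$ gives $\delta(b\tau)=-(\delta b)\rho=D_\alpha$. Therefore $(D_\alpha,0)=\partial\big((b+b\tau)/2\big)$. ∎

### 3.2 Stable operations

Let $\mathcal O^k$ be the group of natural, multi-additive, degree-preserving operations $b\colon E^*(M)^{\otimes k}\to J^*(M)$ that are *stable*. This means that on $S^1\times M$, for each $j$,
$$b(x_1,\dots,e\,x_j,\dots,x_k)=(-1)^{|x_1|+\dots+|x_{j-1}|}\,e\,b(x_1,\dots,x_k).$$
Using the bimodule structure of $J^*$, define $\partial\colon\mathcal O^2\to\mathcal O^3\oplus\mathcal O^2$ by (3.1). Define $\delta\colon\mathcal O^1\to\mathcal O^2$ by
$$(\delta g)(x,y)=g(x)y+xg(y)-g(xy).$$

An element $f\in C^k$ acts on $H^*(M;V)^{\otimes k}$ by taking the cup product and applying $f$ to the coefficients. It defines $\bar f\in\mathcal O^k$ by
$$\bar f(x_1,\dots,x_k)=[f(\mathrm{ch}\,x_1,\dots,\mathrm{ch}\,x_k)].$$
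The map $f\mapsto\bar f$ commutes with $\partial$. By the definition of $J^*$,
$$\bar f=0\quad\text{if $f$ is induced by a map of spectra }\Sigma E^{\wedge k}\to E.\tag{3.4}$$

The functor $X\mapsto X_{\mathbb R}=X\wedge H\mathbb R$ from spectra to the derived $\infty$-category of $\mathbb R$ is symmetric monoidal. Its right adjoint is the Eilenberg–Mac Lane functor $H$ [Lu, §7.1.2].

Choose a map $\mu\colon E\wedge E\to E$ representing the product, and choose homotopies $\alpha,\beta$ for its associativity and commutativity. They make $E_{\mathbb R}$ a product datum.

**Definition.** The class $o(E,A)\in(\mathcal O^3\oplus\mathcal O^2)/\partial\mathcal O^2$ is the image of $\kappa(E_{\mathbb R},A)$ under $f\mapsto\bar f$.

Other choices of $\alpha$ and $\beta$ differ by maps $\Sigma E^{\wedge k}\to E$, and a homotopy of $\mu$ can be transported. By (3.4), the class $o(E,A)$ is therefore independent of the choices.

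## 4. Proof of Theorem A

### 4.1 The Hopkins–Singer functor

Write $X^M$ for the function spectrum $F(\Sigma^\infty_+M,X)$. We use the multiplicative de Rham equivalence
$$H\Omega^*(M;A)\simeq(HA)^M$$
of sheaves of $\mathbb E_\infty$-rings [Bu]. Both sides are homotopy invariant sheaves with value $HA$ on a point, and such sheaves are determined by that value [BNV, §2].

Let $\Omega^{\ge n}$ be the subcomplex of forms of total degree at least $n$. For a spectrum $X$ with a map $c_X\colon X\to HA$, put
$$\hat X^n(M)=\pi_{-n}\Big(X^M\times_{(HA)^M}H\Omega^{\ge n}(M;A)\Big).$$
An element is represented by a triple $(u,\omega,\chi)$. Here $u\colon\Sigma^{-n}\Sigma^\infty_+M\to X$ is a map, $\omega$ is a closed form of degree $n$, and $\chi$ is a path from $c_Xu$ to $\omega$.

A form $\eta$ of degree $n-1$ is a path from $0$ to $d\eta$. Set $I(u,\omega,\chi)=[u]$, $R(u,\omega,\chi)=\omega$ and $a(\eta)=(0,d\eta,\eta)$. For $X=E$, with the map adjoint to $c\colon E_{\mathbb R}\to A$, this is the Hopkins–Singer extension $\hat E$. The exactness axiom is the long exact sequence of the projection to $E^M$.

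The slice $\infty$-category $\mathrm{Sp}_{/HA}$ is symmetric monoidal under the smash product [Lu, §2.2.2]. The functor $X\mapsto\hat X^*$, with values in presheaves of graded abelian groups, is lax symmetric monoidal. Indeed, $X\mapsto X^M$ is lax symmetric monoidal, the complexes $\Omega^{\ge n}$ form a commutative algebra in $\mathbb Z$-graded objects, and pullback along a map of commutative algebras is lax symmetric monoidal.

Explicitly, the pairing $\boxtimes\colon\hat X^*\otimes\hat Y^*\to\widehat{X\wedge Y}{}^*$ smashes the maps, wedges the forms and multiplies the paths. We need three facts.

**(a)** Homotopic morphisms of $\mathrm{Sp}_{/HA}$ induce the same homomorphism. This holds because the target of the functor is an ordinary category.

**(b)** We have $a(\eta)\boxtimes y=a(\eta\wedge Ry)$. To compute the product of the two paths, first run through the path of $y$ while the first factor stays at $0$. This contributes nothing. Then run through $\eta$ while the second factor stays at $Ry$. By symmetry we also have $x\boxtimes a(\eta)=(-1)^{|x|}a(Rx\wedge\eta)$.

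**(c)** A morphism $X\to Y$ over $HA$ is a map $\phi$ together with a path $h$ from $c_Y\phi$ to $c_X$. It sends $(u,\omega,\chi)$ to $(\phi u,\omega,\chi\circ hu)$. So changing $h$ by a loop $\ell\in\pi_1\operatorname{Map}(X,HA)$ changes the image of $x$ by $a(\ell_*Ix)$.

The unit of $\mathrm{Sp}_{/HA}$ is the sphere spectrum $\mathbb S$. Hence every $\hat X^*$ is a module over $\hat{\mathbb S}^*$, induced maps are linear, and $\boxtimes$ is bilinear in the graded sense. Choose $\hat e\in\hat{\mathbb S}^1(S^1)$ lifting the suspension of $1$, with $R\hat e=dt$ and $i^*\hat e=0$. By (b), $\sigma y=\hat e\,y$ is a suspension on $\hat E$. We fix it from now on.

### 4.2 Pre-products

A *pre-product* on $(\hat E,\sigma)$ is a natural, bi-additive, degree-preserving product for which $R$ and $I$ are multiplicative and
$$a(\eta)y=a(\eta\wedge Ry),\qquad x\,a(\eta)=(-1)^{|x|}a(Rx\wedge\eta),$$
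$$\sigma(x)y=\sigma(xy)=(-1)^{|x|}x\,\sigma(y).$$
We do not require associativity, commutativity or a unit.

Choose $c\colon E_{\mathbb R}\to A$ and $h$ as in §3.1. By adjunction, $(\mu,h)$ is a morphism $E\wedge E\to E$ over $HA$. By §4.1,
$$x\star y=(\mu,h)_*(x\boxtimes y)$$
is a pre-product.

**Lemma 4.1.** *We have*
$$(x\star y)\star z-x\star(y\star z)=\overline{D_\alpha}(Ix,Iy,Iz),$$
$$x\star y-(-1)^{|x||y|}y\star x=\overline{D_\beta}(Ix,Iy).$$

*Proof.* The two triple products are the images of $x\boxtimes y\boxtimes z$ under the morphisms $(\mu(\mu\wedge1),h_L)$ and $(\mu(1\wedge\mu),h_R)$. The path $\alpha$ makes the second morphism homotopic over $HA$ to $(\mu(\mu\wedge1),h_R-c\alpha)$. The first morphism differs from this one by the loop
$$h_L-h_R+c\alpha=D_\alpha\in C^3=\pi_1\operatorname{Map}(E^{\wedge3},HA).$$
The first formula now follows from (a) and (c).

Similarly, $(-1)^{|x||y|}y\star x$ is the image of $x\boxtimes y$ under $(\mu\tau,h\tau)$, which is homotopic to $(\mu,h\tau-c\beta)$. The morphism $(\mu,h)$ differs from this one by the loop $D_\beta$. ∎

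The difference of two pre-products takes values in $\ker I\cap\ker R=J^*$. It vanishes when either argument lies in $\operatorname{im}a$, so it factors through $I\otimes I$. It is stable by the condition on $\sigma$. Conversely, adding an element of $\mathcal O^2$ to a pre-product gives a pre-product. The pre-products are therefore exactly
$$x\star_by=x\star y+b(Ix,Iy),\qquad b\in\mathcal O^2 .$$

Every pre-product acts on $J^*$ through the bimodule structure of §2. Expanding the products and using Lemma 4.1, we find that the associator and commutator of $\star_b$ are $(\overline{D_\alpha},\overline{D_\beta})+\partial b$. Hence
$$\star_b\text{ is associative and graded commutative}\iff\partial b=-(\overline{D_\alpha},\overline{D_\beta}).\tag{4.1}$$

Such a product automatically has a unit. Choose $v\in\hat E^0(\mathrm{pt})$ with $Iv=1$ and $Rv=1$. Multiplication by $v$ is the identity on $\operatorname{im}a$ and on the quotient $E^*(M)$, so it is bijective on $\hat E^*(M)$. Let $\hat1\in\hat E^0(\mathrm{pt})$ solve $v\hat1=v$. Then $v(\hat1x)=vx$, so $\hat1x=x$ for all $x$. Also $I\hat1=1$ and $R\hat1=1$.

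**Proof of Theorem A.** If $o(E,A)=0$, then (4.1) has a solution. This gives a multiplicative structure, and Lemma 2.1 gives a compatible integration. This proves part 1.

Now let $E^*$ be countable and let $\hat E'$ be any multiplicative extension. By Lemma 2.1 it has a compatible integration. For any such integration, Theorem D gives an isomorphism $\hat E'\cong\hat E$ that preserves suspensions. It carries the product of $\hat E'$ to an associative, graded commutative pre-product. So (4.1) has a solution, and $o(E,A)=0$.

The same argument identifies the isomorphism classes in part 2 with the solutions of (4.1) modulo automorphisms of $(\hat E,\sigma)$. The solutions form a torsor under $\ker\partial$. The automorphisms are the maps $\Phi=\mathrm{id}+g\circ I$ with $g\in\mathcal O^1$, and
$$\Phi^{-1}(\Phi x\star_b\Phi y)=x\star_{b+\delta g}y.$$
This proves part 2. ∎

### 4.3 An integrality test

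**Proposition 4.2.** *Suppose each $\pi_nE$ is finitely generated, and let $L\subset V$ be the image of $E^*$. If $E$ has a multiplicative extension with coefficients in $A$, then $\kappa(E_{\mathbb R},A)$ has a representative $(f,g)$ with*
$$f(L^{\otimes3})\subset L,\qquad g(L^{\otimes2})\subset L.$$
*The converse holds if the underlying spectrum of $E$ is a product of Eilenberg–Mac Lane spectra.*

*Proof.* Let $(f,g)$ be any representative. By Theorem A, $(\bar f,\bar g)=\partial b$ for some $b\in\mathcal O^2$. On a point, $b$ is a bi-additive map $E^*\times E^*\to V/L$ of degree $-1$.

We claim that this map vanishes on torsion elements. Let $nx=0$ with $n\geq1$. Then $ex\in\tilde E^*(S^1)$ extends to a reduced class $x'$ on the Moore space $P=S^1\cup_nD^2$, which we replace by a homotopy equivalent manifold. Since $P$ is rationally acyclic, $b(x',y)\in\tilde J^*(P)=0$. Restricting to $S^1$ gives $e\,b(x,y)=b(ex,y)=0$, and so $b(x,y)=0$. The second variable is treated in the same way.

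Thus $b$ factors through the free abelian group $L\otimes L$. It therefore lifts to $V$ and extends to an element $\tilde b\in C^2$. The representative $(f,g)-\partial\tilde b$ preserves $L$.

If $E$ is a product of Eilenberg–Mac Lane spectra, then $\mathrm{ch}\,E^*(M)$ is the image of $H^*(M;L)$. So maps preserving $L$ define the zero operation, and the converse follows from Theorem A. ∎

## 5. Proof of Theorem B

Choose a point $\mu\in\mathbb E_1(2)\subset\mathbb E_2(2)$. Choose a path $\alpha$ in $\mathbb E_1(3)$ from $\mu\circ_2\mu$ to $\mu\circ_1\mu$, and a half turn $\beta$ in $\mathbb E_2(2)\simeq S^1$ from $\mu\tau$ to $\mu$. For an $\mathbb E_2$-ring $E$, these choices make $E_{\mathbb R}$ a product datum.

The loop $\beta+\beta\tau$ generates $\pi_1\mathbb E_2(2)$. It defines a map of spectra $\Sigma E\wedge E\to E$. The induced element $\lambda\in C^2$ is the Browder bracket, up to the usual sign conventions.

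Let $P=C_*(\mathbb E_2;\mathbb R)$ and $G=H_*(\mathbb E_2;\mathbb R)$, both with arity zero omitted. We use three published results.

* **Formality** ([Ta]; [LV, Theorem 1.1]). The dg operads $P$ and $G$ are connected by a zigzag of quasi-isomorphisms.
* **Rectification** [Hi2]. An $\mathbb E_2$-algebra in the derived $\infty$-category of $\mathbb R$ is represented by a complex with a strict action of $C_*(\mathbb E_2;\mathbb R)$.
* **Change of operad** ([Hi1]; [Hi2, §2]). Over $\mathbb R$, a quasi-isomorphism of dg operads induces a Quillen equivalence between their categories of algebras.

**Proposition 5.1.** *There is a coefficient algebra $A_E$ with $\kappa(E_{\mathbb R},A_E)=[(0,\lambda/2)]$.*

*Proof.* Let $\pi\colon Q\to P$ be a surjective quasi-isomorphism from a cofibrant dg operad [Hi1]. By formality there is a quasi-isomorphism $\psi\colon Q\to G$. After composing with an automorphism of $G$, we may assume that $\psi$ and $\pi$ induce the same map on homology. Since $\pi$ is a surjective quasi-isomorphism, $\mu,\alpha,\beta$ lift to elements $\mu_Q,\alpha_Q,\beta_Q$ of $Q$ that satisfy the same boundary equations.

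Represent $E_{\mathbb R}$ by a $P$-algebra $B$. Regard it as a $Q$-algebra, and take a cofibrant replacement $B'$. Change of operad gives quasi-isomorphisms of $Q$-algebras
$$B\longleftarrow B'\longrightarrow A_0:=\psi_!B'.$$
They strictly preserve the product data defined by $\mu_Q,\alpha_Q,\beta_Q$. On the $G$-algebra $A_0$, the product $\psi\mu_Q$ is strictly associative and commutative. We now compute $\psi\alpha_Q$ and $\psi\beta_Q$.

The group $H_1(\mathbb E_2(k);\mathbb R)$ has the basis $t_{ij}$, $i<j$, dual to the pairwise winding numbers. Inserting $\mu$ in a slot doubles that point. So a basis element involving the slot becomes the sum of the two corresponding basis elements.

Consider the pentagon cycle
$$\Pi(\alpha)=\mu\circ_2\alpha-\alpha\circ_1\mu+\alpha\circ_2\mu-\alpha\circ_3\mu+\mu\circ_1\alpha .$$
It lies in $\mathbb E_1(4)$, whose components are contractible, so it is a boundary in $P$. The corresponding cycle in $Q$ is therefore a boundary, and $\Pi(\psi\alpha_Q)=0$ in $G$. On the other hand,
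$$\begin{aligned}
\Pi(t_{12})&=t_{23}-(t_{13}+t_{23})+(t_{12}+t_{13})-t_{12}+t_{12}=t_{12},\\
\Pi(t_{13})&=t_{24}-(t_{14}+t_{24})+t_{14}-(t_{13}+t_{14})+t_{13}=-t_{14},\\
\Pi(t_{23})&=t_{34}-t_{34}+(t_{24}+t_{34})-(t_{23}+t_{24})+t_{23}=t_{34}.
\end{aligned}$$
Thus $\Pi$ is injective on $H_1(\mathbb E_2(3);\mathbb R)$, and $\psi\alpha_Q=0$.

Next, $\psi\beta_Q+(\psi\beta_Q)\tau=[\beta+\beta\tau]$. The symmetry $\tau$ acts on $\mathbb E_2(2)\simeq S^1$ as the antipodal map, and hence trivially on $H_1$. So $\psi\beta_Q=\frac12[\beta+\beta\tau]$, which induces $\lambda/2$ on $H^*(A_0)=V$.

Compare this datum on $A_0$ with the strict one, using $c=\mathrm{id}$ and $h=0$. Formula (3.2) gives $(0,\lambda/2)$.

It remains to supply a unit. Let $v\in A_0$ be a cocycle representing $1\in V$, and put $A_E=(\mathbb R\oplus A_0)[v^{-1}]$. Localization commutes with cohomology, so
$$H^*(A_E)=(\mathbb R\oplus V)[1_V^{-1}]=V.$$
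Hence $A_0\to A_E$ is a strictly multiplicative quasi-isomorphism. The proposition follows from (3.3). ∎

**Proof of Theorem B.** By Proposition 5.1 and (3.3), $\gamma(A_E)=\gamma(E)$. If also $\gamma(A)=\gamma(E)$, then $\kappa(A_E,A)=0$ by Lemma 3.1. Hence $\kappa(E_{\mathbb R},A)=[(0,\lambda/2)]$.

If $E$ is an $\mathbb E_3$-ring, then $\lambda=0$, because $\mathbb E_3(2)\simeq S^2$ is simply connected. If $2$ is invertible in $\pi_0E$, then $\lambda/2$ is induced by a map $\Sigma E\wedge E\to E$, and (3.4) applies. In each case $o(E,A)=0$, and Theorem A gives the extension.

If $V$ is free graded commutative, then choosing cocycles for its generators gives a quasi-isomorphism of CDGAs $V\to A_E$. So $\gamma(E)=0$. ∎

**Examples.** Let $X$ be a $3$-connected space and $X'$ a $2$-connected space. Then $\Sigma^\infty_+\Omega^3X$ and $\Sigma^\infty_+\Omega^2X'[\frac12]$ have multiplicative extensions with coefficients in $V$. Indeed, $V$ is a connected graded commutative Hopf algebra over $\mathbb R$, and is therefore free. These rings need not be rationally even, and they come with no $\mathbb E_\infty$-structure.

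## 6. Proof of Theorem C

All rings in this section have countable homotopy groups, so Theorem A(2) applies to them.

### 6.1 Circle bundles over the torus

Let $X=X_N$ and $E=(H\mathbb Z)^X$. Then $V=H^*(X;\mathbb R)$, and $L$ is the image of integral cohomology.

If $|N|\le1$, then $H^*(X;\mathbb Z)$ is free, so $E^*(M)=H^*(M;\mathbb Z)\otimes H^*(X;\mathbb Z)$ as rings. Tensoring the Cheeger–Simons extension [CS] with $H^*(X;\mathbb Z)$ gives a multiplicative extension.

Now let $|N|\ge2$. Let $x,y\in\Omega^1(X)$ be the pullbacks of the coordinate forms on $\mathbb R^2/\mathbb Z^2$. Let $\theta$ be a connection form with $d\theta=N\,x\wedge y$ and fibre integral $\pm1$. The classes of $x$ and $y$ form a basis of $V^1$, and $V^1\cdot V^1=0$.

Take the product datum on $E$ from its $\mathbb E_\infty$-structure. The de Rham equivalence $E_{\mathbb R}\simeq\Omega^*(X)$ is an equivalence of $\mathbb E_\infty$-algebras. By (3.3),
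$$\kappa(E_{\mathbb R},V)=-\kappa(V,\Omega^*(X)).$$

Choose $c\colon V\to\Omega^*(X)$ sending the classes of $x$ and $y$ to these forms. Let $h$ be any homotopy as in §3.1. Then $h(x,x)$ and $h(x,y)-\theta/N$ are closed $1$-forms. Since $V^1\cdot V^1=0$, formula (3.2) gives
$$D_\alpha(x,x,y)=[\,h(x,x)\wedge y+x\wedge h(x,y)\,]=\tfrac1N[x\wedge\theta].$$
This value is independent of $h$, so it is the same for every representative of $\kappa(V,\Omega^*(X))$. It does not lie in $L$, because $[y]\in L$ and
$$\int_Xy\wedge\tfrac1N\,x\wedge\theta=\pm\tfrac1N\notin\mathbb Z .$$
By Proposition 4.2 there is no multiplicative extension with coefficients in $V$. ∎

For $N=\pm1$ the same computation shows that $\gamma(E)\ne0$. So the condition $\gamma(E)=0$ in Theorem B is not necessary for existence with $A=V$.

### 6.2 The free $\mathbb E_2$-ring on $\mathbb{CP}^2$

Let $Y=\Sigma^\infty\mathbb{CP}^2$ and $W=Y\wedge Y$. By May's approximation theorem [Ma], $E=\Sigma^\infty_+\Omega^2\Sigma^2\mathbb{CP}^2$ is the free $\mathbb E_2$-ring on $Y$:
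$$E=\bigoplus_{k\ge0}D_k,\qquad D_k=(\mathbb E_2(k)_+\wedge Y^{\wedge k})_{h\Sigma_k}.$$
The space $\mathbb E_2(2)/\Sigma_2$ is homotopy equivalent to a circle, and the monodromy on $W$ is $\tau$. So there is a cofibre sequence
$$W\xrightarrow{1-\tau}W\longrightarrow D_2\xrightarrow{\ q\ }\Sigma W.\tag{6.1}$$

Let $\iota_2,\iota_4$ be the generators of $H_*(Y;\mathbb Z)$. The class $\lambda(\iota_2,\iota_2)\in H_5(D_2;\mathbb R)$ is the image of $[S^1]\times(\iota_2\otimes\iota_2)$, where $S^1\simeq\mathbb E_2(2)$. This circle covers $\mathbb E_2(2)/\Sigma_2$ twice. Omitting suspensions, we get
$$q_*\lambda(\iota_2,\iota_2)=\pm2\,\iota_2\otimes\iota_2.\tag{6.2}$$

Suppose that $E$ has a multiplicative extension with coefficients in some $A$. Let $(f,g)$ represent $\kappa(E_{\mathbb R},A)$. Formula (3.2) gives $g+g\tau=\lambda$. By Theorem A there is $b\in\mathcal O^2$ with $\bar g=b-b\tau$.

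Let $M=\mathbb{CP}^2\times\mathbb{CP}^2$, and let $s$ exchange the two factors. Let $u_1,u_2\in E^0(M)$ be the two pullbacks of the class given by $Y=D_1\to E$. Choose $z\in H^{-1}(M;V)$ representing $b(u_1,u_2)$. By naturality, $s^*z$ represents $b(u_2,u_1)$. Hence there is $w\in E^{-1}(M)$ with
$$g(\mathrm{ch}\,u_1,\mathrm{ch}\,u_2)-z+s^*z=\mathrm{ch}\,w .$$
Applying $1+s^*$ eliminates $z$:
$$\lambda(\mathrm{ch}\,u_1,\mathrm{ch}\,u_2)=\mathrm{ch}(w+s^*w).\tag{6.3}$$

The left side of (6.3) lies in the summand belonging to $\mathbb{CP}^2\wedge\mathbb{CP}^2$. Projection onto this summand commutes with $s^*$ and with $\mathrm{ch}$. We may therefore assume that $w$ is a map $\Sigma W\to E$. Let $\phi\colon W\to W$ be the desuspension of
$$\Sigma W\xrightarrow{\ w\ }E\longrightarrow D_2\xrightarrow{\ q\ }\Sigma W .$$
By (6.1), $(1-\tau)\phi=0$.

The Chern–Dold character of a map records its effect on real homology. So (6.2) and (6.3) give $2\phi_*(\iota_2\otimes\iota_2)=\pm2\,\iota_2\otimes\iota_2$ in real homology. Since $H_*(W;\mathbb Z)$ is free, in integral homology we have
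$$\phi_*(\iota_2\otimes\iota_2)=\pm\,\iota_2\otimes\iota_2 .$$
Since the image of $\phi_*$ is fixed by $\tau$, there is an integer $k$ with
$$\phi_*(\iota_2\otimes\iota_4)=k\,(\iota_2\otimes\iota_4+\iota_4\otimes\iota_2).$$

Reduce the last equation modulo $2$ and apply the homology operation dual to $Sq^2$. This operation commutes with $\phi_*$ and sends $\iota_4$ to $\iota_2$. We obtain
$$\iota_2\otimes\iota_2=2k\,\iota_2\otimes\iota_2=0\quad\text{in }H_4(W;\mathbb F_2),$$
which is a contradiction. ∎
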